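\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathsf E}
\def\T{\mathsf T}
\def\G{\Gamma}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On sums, products and incidences modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Szemer\'edi--Trotter bound in the plane over $\Z/p^2\Z$, with an absolute constant and for any number of points and lines. The only hypothesis is that the points on each line, and the lines through each point, be distinct modulo $p$. The term $mn/p$, which is unavoidable over $\F_p$, disappears.

We deduce that for every prime power $q$ and every set $A$ of units modulo $q^2$,
$$|A\pm A||AA|\gg |A \bmod q|^{5/2}\log^{-9/2}q .$$
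If $q=p$, the elements of $A$ are distinct modulo $p$ and $|AA|\le M|A|$, we obtain $|A-A|\gtrsim_M|A|^{5/3}$ and $\E(A)\lesssim_M|A|^{49/20}$, with no restriction on $|A|$. This covers every subgroup of $(\Z/p^2\Z)^\times$ of order prime to $p$, including Heilbronn's.
\end{abstract}

\section{Introduction}

For a finite subset $A$ of a commutative ring we write $A\pm A$, $AA$, $A/A$ for its sum, difference, product and ratio sets. The number of representations of $x$ as $a\pm b$ with $a\in A$, $b\in B$ is $r_{A\pm B}(x)$. Put
$$\E(A,B)=\sum_x r_{A+B}^2(x),\qquad \E_3(A)=\sum_x r_{A-A}^3(x),\qquad \T_3(A)=\sum_x r^2_{A+A+A}(x),$$
and $\E(A)=\E(A,A)$. The multiplicative analogue of $\E(A)$ is $\E^\times(A)$. The symbols $\ll,\gg,O$ hide absolute constants. The symbols $\lesssim_M,\gtrsim_M$ also hide fixed powers of $M$ and $\log|A|$. Throughout, $p$ is a prime and $|A|>1$.

The \emph{few products, many sums} problem asks how little additive structure is left in a set with $|AA|\le M|A|$. Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS} proved that
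\begin{equation}\label{fpms}
|A-A|\gtrsim_M|A|^{5/3},\qquad \E(A)\lesssim_M|A|^{49/20}
\end{equation}
for real sets and for multiplicative subgroups of $\F_p$ of order $O(\sqrt p)$. In characteristic zero the exponent $2$ has since been reached, see \cite{Mu}.

Modulo $p$ some restriction on size is needed. It comes from the last term in the following recent theorem of Lewko \cite{Le} and, independently, Miao and Xie \cite{MX}.

\begin{theorem}\label{t:lewko}
There is an absolute constant $C_0\ge1$ such that $m$ points and $n$ lines in $\F_p^2$ form at most
$$C_0\big((mn)^{2/3}+m+n+mn/p\big)$$
incidences.
\end{theorem}

Modulo $p^2$ the state of knowledge has been uneven. For the subgroup of $p$-th powers, Stepanov's method gives strong estimates, starting with Heath-Brown \cite{HB} and continuing in \cite{HBK,Ma,SSV}. For general sets there are the sum-product theorems of Bourgain and Chang \cite{BC} and Bourgain \cite{B}, with a small unspecified gain. One can also reduce modulo $p$, but this loses more and more as $|A|$ approaches $p$. For instance, \cite{MRSS} obtains in this way only $\T_3(\G)\lesssim|\G|^{4+6\delta}$ for subgroups of order $p^{1/2+\delta}$ dividing $p-1$. What has been missing is an incidence theorem that uses the second digit, and we supply one.

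Let $R=\Z/p^2\Z$. A bar denotes reduction modulo $p$, and \emph{congruent} means congruent modulo $p$ unless another modulus is named. A line in $R^2$ is a set of the form $y=cx+b$ or $x=cy+b$. A subset of $R$ or $R^2$ is \emph{separated} if its elements are pairwise incongruent. A set $I$ of incident point-line pairs is \emph{separated} if the points paired with any one line are pairwise incongruent, and so are the lines paired with any one point.

\begin{theorem}\label{t:main}
Every separated set $I$ of incidences between $m$ points and $n$ lines in $R^2$ satisfies
$$|I|\ll (mn)^{2/3}+m+n.$$
\end{theorem}

Separation limits the degree of each point and line to $p+1$, and the bound is sharp in essentially this whole range. For integers $r,\mu\le p/2$ take the points $[1,r]\times[1,2r\mu]$ and the lines $y=cx+b$ with $1\le c\le\mu$, $1\le b\le r\mu$. Then $m=2r^2\mu$, $n=r\mu^2$ and $|I|=r^2\mu^2$. Some hypothesis is necessary, because $pR\times pR$ is a copy of $\F_p^2$. If the point set is separated, nothing need be asked of the lines.

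\begin{theorem}\label{t:points}
A separated set of $m$ points and any $n$ lines in $R^2$ form $O((mn)^{2/3}+m+n)$ incidences.
\end{theorem}

Thus, however one lifts the points and lines of $\F_p^2$ to $R^2$, only $O(p^{8/3})$ of their roughly $p^3$ incidences survive. Obstructions to lifting line configurations modulo $p^2$ are known in algebraic geometry, see Langer \cite{La}. Theorem \ref{t:points} is a quantitative statement of this kind. Our next result treats all prime powers.

\begin{theorem}\label{t:powers}
Let $\alpha,\beta\ge1$ and $X,Y\subseteq\Z/p^{\alpha+\beta}\Z$, and put $m=|X||Y|$. Let $I$ be a set of incidences between $X\times Y$ and $n$ lines $y=cx+b$ whose slopes $c$ are units. Suppose that the points paired with any line are distinct modulo $p^\alpha$, and the lines paired with any point have distinct slopes modulo $p^\beta$. Then
$$|I|\ll \alpha\beta\log(2mn)\,(mn)^{2/3}+\alpha m+n .$$
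\end{theorem}

This gives the inequality of Elekes \cite{E} for arbitrary sets of units, uniformly in the prime.

\begin{theorem}\label{t:sp}
Let $q=p^j$, and let $A$ be a set of units in $\Z/q^2\Z$ which meets $N\ge2$ residue classes modulo $q$. Then
$$|A\pm A||AA|\gg \frac{N^{5/2}}{j^3\log^{3/2}N}.$$
For $j=1$ the logarithm may be omitted.
\end{theorem}

The modulus $p^{2j}$ cannot be replaced by $p^{2j-2}$, as the set $1+p^{j-1}\{1,\dots,p\}$ shows for $j\ge2$. For $j=1$ it cannot be replaced by $p$. Modulo $p^2$ we also obtain \eqref{fpms}, together with the optimal exponent in the converse problem.

\begin{theorem}\label{t:fpms}
Let $A\subset R^\times$ be separated.
\begin{enumerate}
\item If $|AA|\le M|A|$, then $\T_3(A)\lesssim_M|A|^4$ and both estimates \eqref{fpms} hold.
\item If $|A+A|\le K|A|$, then $\E^\times(A)\lesssim_K|A|^2$, and hence $|AA|\gtrsim_K|A|^2$.
\end{enumerate}
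\end{theorem}

Section \ref{s:sub} records the consequences for multiplicative subgroups.

The framework of our proof is Lewko's. One lifts lines by a slope variable, finds a polynomial vanishing on the lifts, and bounds its total order of contact with a generic direction. Yu \cite{Yu} gives an account of both proofs of Theorem \ref{t:lewko}. He also points out that in high degree they are obstructed by the polynomial $Y^p-Y-T(X^p-X)$.

We work on the hypersurface defined by this polynomial and adjoin one more coordinate, which records the second digit. Along a line that coordinate is a truncated logarithm, and its differential equation is the one exploited by Heath-Brown \cite{HB}. For a generic slope the equation has no algebraic solution of degree below $p$. This is what removes the term $mn/p$.

We should say plainly what is not achieved. We obtain no new exponent over $\mathbb R$ or $\F_p$, and we do not settle the few products, many sums problem for subgroups of $\F_p^\times$ of order about $\sqrt p$. The exponents in Theorems \ref{t:sp} and \ref{t:fpms} are the ones familiar from the reals. What is new is that they hold in these rings for sets of every admissible size.

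\section{Reduction modulo $p$: basic lemmata}

Interchanging the coordinates if necessary, we treat only lines $y=cx+b$ in the proofs of Theorems \ref{t:main} and \ref{t:points}. Two points of such a line are congruent exactly when their abscissae are. Two such lines through a common point are congruent exactly when their slopes are.

The first lemma says that a counterexample to Theorem \ref{t:main} would occupy many residue classes. Put $C_1=12C_0$.

\begin{lemma}\label{l:res}
Let $J$ be a separated set of incidences between at most $m$ points and at most $n$ lines, with $|J|\ge C_1((mn)^{2/3}+m+n)$. Then the points occurring in $J$ meet at least $p|J|/(C_1n)$ classes modulo $p$.
\end{lemma}

\begin{proof}
Put $\mu=|J|/(3m)$ and $r=|J|/(3n)$, so that $\mu,r\ge4C_0$. Repeatedly delete points of degree less than $\mu$ and lines of degree less than $r$. At most $2|J|/3$ pairs are lost, so something remains.

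Reduce what remains modulo $p$. We get $\bar m\le m$ points and $\bar n$ lines in $\F_p^2$. By separation, the number $\bar I$ of incidences between them is at least $\max(\mu\bar m,r\bar n)$. Hence $C_0\bar m$ and $C_0\bar n$ are at most $\bar I/4$. Moreover
$$(\bar m\bar n)^2\le m\cdot\frac{\bar I}{\mu}\cdot\frac{\bar I^2}{r^2}=\frac{27(mn)^2}{|J|^3}\bar I^3\le\Big(\frac{\bar I}{4C_0}\Big)^3 .$$
Theorem \ref{t:lewko} now forces $C_0\bar m\bar n/p\ge\bar I/4\ge r\bar n/4$, which is the claim.
\end{proof}

For $x\in R$ let $\delta x=(x^p-x)/p\in\F_p$. The map $x\mapsto(\bar x,\delta x)$ is a bijection from $R$ to $\F_p^2$. Put
$$\Phi(u,v)=\frac{(u+v)^p-u^p-v^p}{p}\in\Z[u,v].$$
To the line $\ell:y=cx+b$ we attach the polynomial
$$z_\ell(X)=\Phi(\bar cX,\bar b)+(\delta c)X^p+\delta b\in\F_p[X],$$
of degree at most $p$.

\begin{lemma}\label{l:lift}
We have
\begin{equation}\label{ode}
z_\ell'(X)=\bar c\big((\bar cX+\bar b)^{p-1}-X^{p-1}\big).
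\end{equation}
If $(x,y)\in\ell$, then
\begin{equation}\label{value}
z_\ell(\bar x)=\delta y-\bar c\,\delta x .
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\partial_u\Phi=(u+v)^{p-1}-u^{p-1}$ and $\bar c^{\,p}=\bar c$. For the second, compute in $R$:
$$y^p=(c+p\,\delta c)(x+p\,\delta x)+b+p\,\delta b+p\,\Phi(cx,b).$$
Thus $\delta y=\bar c\,\delta x+\bar x\,\delta c+\delta b+\Phi(\bar c\bar x,\bar b)$, and $\bar x=\bar x^p$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:points}}

The proof rests on the next lemma, which is established in Section \ref{s:lem}. We write $t_+=\max(t,0)$.

\begin{lemma}\label{l:key}
Let $I$ be a separated set of incidences between a point set $P\subseteq R^2$ and $n$ lines $y=cx+b$. Let $\mu(\pi)$ be the number of lines paired with $\pi\in P$. For every integer $1\le B<p$ there is a function $a:\F_p^2\to\Z_{\ge0}$ with $\sum a\le2p^2B$ such that
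$$\sum_{\pi\in P}\Big(\mu(\pi)-\frac{2n}{pB}-2B-a(\bar\pi)\Big)_+\le5p^2B^2 .$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $Q=(mn)^{1/3}$ and $N=|I|$. Suppose that $N\ge C(Q^2+m+n)$, where $C=44C_1$.

Lemma \ref{l:res} gives $m\ge pN/(C_1n)$, whence $Q\ge p$. By separation $N\le pm$ and $N\le pn$. So $CQ^2\le pQ^{3/2}$, whence $Q<p^2$. We may therefore apply Lemma \ref{l:key} with $B=\lfloor Q/p\rfloor$. Then $Q/2\le pB\le Q$, and
$$m\cdot\frac{2n}{pB}\le4Q^2,\qquad mB\le\frac{mQ}{p}\le\frac{mnQ}{N}\le Q^2 .$$

Call a class in $\F_p^2$ \emph{heavy} if $a>N/(4m)$ on it. There are at most $8pQm/N$ heavy classes. By Lemma \ref{l:key}, the points outside them account for at most
$$5Q^2+4Q^2+2Q^2+N/4\le N/2$$
pairs of $I$. So at least $N/2$ pairs have their point in a heavy class. Apply Lemma \ref{l:res} to these pairs. It gives
$$\frac{8pQm}{N}\ge\frac{pN}{2C_1n},$$
that is, $N^2\le16C_1Q^4$. This contradicts $N\ge CQ^2$.
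\end{proof}

\begin{proof}[Proof of Theorem \ref{t:points}]
Group the lines by their reduction $\lambda$ modulo $p$. Let $n_\lambda$ be the size of a group, and let $m_\lambda\le p$ be the number of points whose reduction lies on $\lambda$. Consider first the incidences in which the point lies on no other line of the same group. They form a separated set, so Theorem \ref{t:main} bounds their number.

Now fix $\lambda$ and a lift $y=c_0x+b_0$ of it. Send a point over $\lambda$ to $(\bar x,(y-c_0x-b_0)/p)\in\F_p^2$. This map is injective on our points, and it turns the lines of the group into distinct lines of $\F_p^2$.

Let $m'\le m_\lambda$ points lie on two or more of these lines. Then $m'\le n_\lambda^2$, so $m'\le(m'n_\lambda)^{2/3}$. Also $m'n_\lambda/p\le n_\lambda$. By Theorem \ref{t:lewko} these points contribute $O((m_\lambda n_\lambda)^{2/3}+n_\lambda)$ incidences.

The groups with $m_\lambda\le1$ contribute $O(n)$ in all. For the others $\sum m_\lambda^2\le2m^2$, because two points of $\F_p^2$ determine a line. H\"older's inequality gives $\sum(m_\lambda n_\lambda)^{2/3}\ll(mn)^{2/3}$.
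\end{proof}

\section{Proofs of the main lemmata}\label{s:lem}

\subsection{A bound for orders of contact}

Let $k$ be an algebraic closure of $\F_p(T)$, and let $u=T^{1/p}\in k$. Define polynomials of degree $p$ in a variable $\sigma$ by
\begin{equation}\label{param}
X(\sigma)=\frac{\sigma^p-\sigma}{u-T},\qquad Y(\sigma)=\sigma+uX(\sigma).
\end{equation}
They parametrise the curve $Y^p-Y=T(X^p-X)$. Put
$$\omega=T\big(Y(\sigma)^{p-1}-X(\sigma)^{p-1}\big),\qquad \nabla=(T-u)\,\partial_\sigma+\omega\,\partial_Z .$$
Then $\nabla$ is a derivation of $k[\sigma,Z]$, and
\begin{equation}\label{nabla}
\nabla X(\sigma)=1,\qquad\nabla Y(\sigma)=T,\qquad \nabla Z=\omega,\qquad\deg\omega<p^2 .
\end{equation}

\begin{lemma}\label{l:inv}
If $G\in k[\sigma,Z]$ and $1\le\deg_ZG<p$, then $G$ does not divide $\nabla G$.
\end{lemma}

\begin{proof}
Suppose it does. Divide $G$ by its leading coefficient to get $H=Z^h+a_1Z^{h-1}+\cdots\in k(\sigma)[Z]$. Then $H$ divides $\nabla H$, which has smaller degree in $Z$. So $\nabla H=0$, and in particular $h\omega+\nabla a_1=0$.

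On $k(\sigma)$ we have $\nabla^p=(T-u)^p\partial_\sigma^p=0$. Since $0<h<p$, it follows that $\nabla^{p-1}\omega=0$. But \eqref{nabla} gives
$$\nabla^{p-1}\omega=(p-1)!\,T\,(T^{p-1}-1)=T-T^p\neq0 .\qedhere$$
\end{proof}

For $\xi\in k^2$ let $\nu_\xi(G)$ be the largest $\nu\le p$ such that $(\nabla^iG)(\xi)=0$ for all $i<\nu$.

\begin{lemma}\label{l:contact}
Let $G\in k[\sigma,Z]$ be nonzero, with $\deg_\sigma G\le N$ and $\deg_ZG\le B<p$. Let $g(\sigma)$ be the greatest common divisor of its coefficients as a polynomial in $Z$. Then
$$\sum_{\xi=(\sigma_0,Z_0)\in k^2}\big(\nu_\xi(G)-\operatorname{ord}_{\sigma_0}g-B\big)_+\le B(2N+p^2).$$
\end{lemma}

\begin{proof}
By the Leibniz rule, the map
$$\theta_\xi:k[\sigma,Z]\to k[\tau]/(\tau^p),\qquad H\mapsto\sum_{i<p}(\nabla^iH)(\xi)\,\frac{\tau^i}{i!}$$
is a ring homomorphism. It is onto, since $\theta_\xi(\sigma)=\sigma_0+(T-u)\tau$. The number $\nu_\xi(H)$ is the order of $\theta_\xi(H)$, the order of $0$ being $p$.

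Write $G=gG_1\cdots G_s$ with the $G_i$ irreducible, repetitions allowed. Let $G_i$ have degrees $N_i$ in $\sigma$ and $B_i\ge1$ in $Z$. Then $s\le\sum B_i\le B$, $\sum N_i\le N$, and
$$\nu_\xi(G)\le\operatorname{ord}_{\sigma_0}g+\sum_i\nu_\xi(G_i).$$
It therefore suffices to bound $\sum_i\sum_\xi(\nu_\xi(G_i)-1)_+$.

Suppose $\nu=\nu_\xi(G_i)\ge2$. Then $\theta_\xi$ maps both $G_i$ and $\nabla G_i$ into $(\tau^{\nu-1})$. So their intersection multiplicity at $\xi$ is at least $\nu-1$.

By Lemma \ref{l:inv} these two polynomials are coprime. The degrees of $\nabla G_i$ are at most $N_i+p^2$ and $B_i$. B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$ yields
$$\sum_\xi(\nu_\xi(G_i)-1)_+\le N_iB_i+(N_i+p^2)B_i .$$
Summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}

For $F\in\F_p[X,Y,Z,T]$ and a line $\ell:y=cx+b$ put
$$F_\ell(X)=F\big(X,\ \bar cX+\bar b,\ z_\ell(X),\ \bar c\big).$$
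Let
$$D=\partial_X+T\,\partial_Y+T(Y^{p-1}-X^{p-1})\,\partial_Z .$$
By \eqref{ode} we have $(DF)_\ell=(F_\ell)'$.

\medskip\noindent\emph{The auxiliary polynomial.}
Let $e=\lfloor2n/(pB)\rfloor$, and consider polynomials $F$ with
$$\deg_XF<pB,\qquad\deg_YF<p,\qquad\deg_ZF\le B,\qquad\deg_TF\le e .$$
They form a space of dimension $p^2B(B+1)(e+1)>2p(B+1)n$. Each $F_\ell$ has degree less than $2p(B+1)$. Hence some nonzero $F$ satisfies $F_\ell=0$ for all $n$ lines. Then $(D^iF)_\ell=0$ for every $i$ as well.

\medskip\noindent\emph{Vanishing at a point.}
Fix $\pi=(x,y)\in P$ and consider
$$f_i(T)=(D^iF)(\bar x,\ \bar y,\ \delta y-T\delta x,\ T)\in\F_p[T].$$
The operator $D$ raises the degree in $T$ by at most one and does not raise the degree in $Z$. So $\deg f_i\le e+i+B$.

If a line $\ell$ of slope $c$ is paired with $\pi$, then \eqref{value} gives $f_i(\bar c)=(D^iF)_\ell(\bar x)=0$. By separation these $\mu(\pi)\le p$ roots are distinct. Therefore
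\begin{equation}\label{vanish}
f_i=0\qquad\text{for }\ i<\mu(\pi)-e-B .
\end{equation}

\medskip\noindent\emph{The generic slope.}
Regard $T$ as an element of $k$ and put
$$G(\sigma,Z)=F(X(\sigma),Y(\sigma),Z,T)\in k[\sigma,Z].$$
We have $\deg_\sigma G\le2p^2B$ and $\deg_ZG\le B$.

We claim that $G\ne0$. Write $F$ in the variables $X$, $S=Y-uX$ and $Z$. Its degree in $S$ is less than $p$. Under \eqref{param} the monomial $X^iS^l$ becomes a polynomial in $\sigma$ of degree $pi+l$. These degrees are distinct for $l<p$, which proves the claim.

By \eqref{nabla}, the substitution \eqref{param} takes $D^iF$ to $\nabla^iG$. To $\pi=(x,y)$ we attach the point
$$\xi_\pi=(\bar y-u\bar x,\ \delta y-T\delta x)\in k^2 .$$
At $\sigma=\bar y-u\bar x$ we have $\sigma^p=\bar y-T\bar x$, so $X(\sigma)=\bar x$ and $Y(\sigma)=\bar y$. Hence $(\nabla^iG)(\xi_\pi)=f_i(T)$, and \eqref{vanish} gives
$$\nu_{\xi_\pi}(G)\ge\mu(\pi)-e-B .$$

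Neither $u$ nor $T$ lies in $\F_p$. So the first coordinate of $\xi_\pi$ determines $\bar\pi$, the second determines $\delta x$ and $\delta y$, and the points $\xi_\pi$ are distinct.

Let $g$ be as in Lemma \ref{l:contact}, and for $(v,w)\in\F_p^2$ put $a(v,w)=\operatorname{ord}_{w-uv}g$. Then $\sum a\le\deg g\le2p^2B$. Lemma \ref{l:contact} with $N=2p^2B$ gives the required inequality, since $B(4p^2B+p^2)\le5p^2B^2$. \qed

\section{Higher powers of $p$}

We pass to Theorem \ref{t:powers} one digit at a time. Rescaling can make different points or lines coincide, so we first allow repetitions. For families with repetitions separation is defined as before. In particular, a line is paired with at most one copy of a given point, and conversely. All lines in this section have the form $y=cx+b$.

\begin{lemma}\label{l:fam}
A separated set $I$ of incidences between families of $m$ points and $n$ lines in $R^2$ satisfies
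$$|I|\ll(mn)^{2/3}+(m+n)\log(2mn).$$
\end{lemma}

\begin{proof}
The \emph{weight} of a member of a family is its number of copies. For $s=1,2,4,\dots$ let $I_s$ consist of the pairs whose point has weight in $(s/2,s]$ and whose line has weight at most $s$. These sets, and the ones defined with points and lines interchanged, cover $I$. We treat $I_s$, the other case being the same.

At most $2m/s$ distinct points occur in $I_s$. Number the copies of each line of weight at most $s$. Independently for each such line, choose a uniformly random number in $\{1,\dots,2s\}$ and keep the copy with that number, if there is one. The expected number of kept lines is at most $n/(2s)$.

Call $(\pi,\ell)\in I_s$ \emph{successful} if $\ell$ is kept and no other kept line congruent to $\ell$ is paired with a copy of $\pi$. There are at most $s$ such competitors. Given that $\ell$ is kept, each of them is kept with probability at most $1/(2s)$. So the pair is successful with probability at least $1/(4s)$.

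After copies of points are identified, the successful pairs remain distinct and form a separated set without repetitions. Theorem \ref{t:main} and Jensen's inequality give
$$|I_s|/s\ll(mn/s^2)^{2/3}+(m+n)/s .$$
Multiply by $s$ and sum over the $O(\log(2mn))$ values of $s$.
\end{proof}

\begin{lemma}\label{l:slopes}
Let $I$ be a set of incidences between families of $m$ points and $n$ lines over $\Z/p^{\beta+1}\Z$. Suppose that the points paired with any line are distinct modulo $p$, and the lines paired with any point have distinct slopes modulo $p^\beta$. Then
$$|I|\le m+O\big(\beta\log(2mn)\,((mn)^{2/3}+n)\big).$$
\end{lemma}

\begin{proof}
Let $N_i$ be the sum, over all points, of the number of classes modulo $p^i$ met by the slopes of the lines paired with that point. Then $N_0\le m$ and $N_\beta=|I|$. We bound $N_{i+1}-N_i$ for $0\le i<\beta$.

Group the lines by their reduction $\lambda$ modulo $p^i$, and let $n_\lambda$ be the size of a group. Within a group, keep at each point one incidence for each slope class modulo $p^{i+1}$. Discard the points left with only one incidence. The total number of kept incidences, over all groups, is at least $N_{i+1}-N_i$.

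Fix a line $y=c_0x+b_0$ of the group $\lambda$. Replace each point by $(x,(y-c_0x-b_0)/p^i)$, and each line by the line with slope $(c-c_0)/p^i$ and intercept $(b-b_0)/p^i$. These are defined modulo $p^2$, because $\beta+1-i\ge2$. The kept incidences become a separated set for two families in $R^2$.

Next discard the points in the most populous class of abscissae modulo $p$. This loses at most $n_\lambda$ incidences. Let $m_\lambda$ points remain. Each lies on two rescaled lines with incongruent slopes, and these two lines determine its abscissa modulo $p$. So $m_\lambda\le n_\lambda^2$, that is, $m_\lambda\le(m_\lambda n_\lambda)^{2/3}$. By Lemma \ref{l:fam} the group contributes
$$O\big(\log(2mn)\,((m_\lambda n_\lambda)^{2/3}+n_\lambda)\big).$$

Before the last discarding, at least $m_\lambda^2$ ordered pairs of points had incongruent abscissae. Such a pair determines $\lambda$. Hence $\sum m_\lambda^2\le m^2$, and H\"older's inequality gives $\sum(m_\lambda n_\lambda)^{2/3}\le(mn)^{2/3}$.
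\end{proof}

\begin{proof}[Proof of Theorem \ref{t:powers}]
A \emph{cell} of level $i$ is a class of points modulo $p^i$. Let $J_i$ be the number of pairs $(\ell,Q)$ such that $Q$ is a cell of level $i$ containing a point paired with $\ell$. Then $J_0\le n$ and $J_\alpha=|I|$.

Fix $0\le i<\alpha$. In each cell $Q$ of level $i$, keep on each line one incidence for each cell of level $i+1$. Discard the lines left with only one incidence in $Q$. The total number of kept incidences is at least $J_{i+1}-J_i$.

Let $n_Q$ lines remain in $Q$. Write $(X\times Y)\cap Q=X_Q\times Y_Q$ and $m_Q=|X_Q||Y_Q|$. Translate $Q$ to the origin and divide both coordinates by $p^i$. Since $\alpha+\beta-i\ge\beta+1$, we obtain a configuration as in Lemma \ref{l:slopes}.

Two of its points with incongruent abscissae determine a slope modulo $p^{\beta+1}$. So at most one line is paired with both. Hence $n_Q\le m_Q^2$, that is, $n_Q\le(m_Qn_Q)^{2/3}$. Consequently
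$$J_{i+1}-J_i\le m+O\Big(\beta\log(2mn)\sum_Q(m_Qn_Q)^{2/3}\Big).$$

The cells met by a line of unit slope have distinct projections to either axis. By the Cauchy--Schwarz inequality, the sum of $\sqrt{|X_Q||Y_Q|}$ over these cells is at most $\sqrt m$. Thus $\sum_Qn_Q\sqrt{m_Q}\le n\sqrt m$, and H\"older's inequality gives
$$\sum_Q(m_Qn_Q)^{2/3}\le\Big(\sum_Qm_Q\Big)^{1/3}\Big(\sum_Qn_Q\sqrt{m_Q}\Big)^{2/3}\le(mn)^{2/3}.$$
It remains to sum over $i$.
\end{proof}

\section{Sum-product inequalities}

The deductions in this section follow \cite{E}, \cite{ER} and \cite{MRSS}. The additional work is to check separation and to deal with zero divisors. We use the Pl\"unnecke--Ruzsa inequalities \cite{TV} freely.

\begin{proof}[Proof of Theorem \ref{t:sp}]
Passing to a subset, assume that $A$ consists of $N$ elements distinct modulo $q$. Take the points $(A\pm A)\times AA$ and the $N^2$ lines $y=c(x\mp b)$ with $b,c\in A$. Pair such a line with the $N$ points $(a\pm b,ac)$, $a\in A$. These points are distinct modulo $q$. At a given point the slope $c$ determines $a$ and $b$, so the lines paired with it have distinct slopes modulo $q$.

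With $m=|A\pm A||AA|\le N^4$, Theorem \ref{t:powers} for $\alpha=\beta=j$ gives
$$N^3\ll j^2\log N\,(mN^2)^{2/3}+jm+N^2,$$
and the claim follows. For $j=1$ use Theorem \ref{t:main} instead.
\end{proof}

For the rest of this section $A\subset R^\times$ is separated and $n=|A|$.

\begin{lemma}\label{l:szt}
Suppose that $|AA|\le Mn$. For arbitrary nonempty $B,C\subseteq R$ and $\tau\ge1$,
\begin{gather}
\sum_{c\in C}r_{A+B}(c)\ll M^{2/3}n^{1/3}(|B||C|)^{2/3}+|C|+M|B|,\label{bc}\\
|\{x:r_{A+B}(x)\ge\tau\}|\ll M^2n|B|^2\tau^{-3}.\label{level}
\end{gather}
Consequently $\E_3(A)\ll M^2n^3\log n$ and $\E(A,B)\ll Mn|B|^{3/2}$.
\end{lemma}

\begin{proof}
For each solution of $a+b=c$ and each $h\in A$, pair the point $(h^{-1},c)$ with the line $y=(ah)x+b$. Different choices give different pairs. There are $n|C|$ points and at most $Mn|B|$ lines.

The points paired with a line have different values of $h$. The lines paired with a point have the same $h$ and different values of $a$. So the set of pairs is separated, and Theorem \ref{t:main} gives \eqref{bc}.

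Now let $C$ be the set in \eqref{level}. We may assume that $\tau\le\min(n,|B|)$. If $\tau$ is bounded, use $|C|\le n|B|$. Otherwise \eqref{bc} gives $|C|\ll M^2n|B|^2\tau^{-3}+M|B|\tau^{-1}$, and the first term dominates.

The energy bounds follow by dyadic summation. For the second one, use $\sum r_{A+B}=n|B|$ on the levels below $M|B|^{1/2}$.
\end{proof}

\begin{lemma}\label{l:triples}
Let $Q\subset R^2$ have at most $\Lambda$ points in each class modulo $p$ and at most $t$ points on each line. The number of collinear triples $(\pi_1,\pi_2,\pi_3)\in Q^3$ with $\bar\pi_1\ne\bar\pi_2$ is
$$O\big(\Lambda^3(|Q|^2\log|Q|+|Q|t^2)\big).$$
\end{lemma}

\begin{proof}
Split $Q$ into $\Lambda$ separated sets $Q_i$. Two incongruent points lie on exactly one line. So the lines that meet every $Q_i$ at most once contribute at most $\Lambda|Q|^2$ triples.

Any other line $\ell$ contributes at most $\Lambda^3\max_i|\ell\cap Q_i|^3$. By Theorem \ref{t:points}, the number of lines with at least $s\ge2$ points of $Q_i$ is $O(|Q_i|^2s^{-3}+|Q_i|s^{-1})$. Sum over dyadic $s\le t$ and over $i$.
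\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fpms}]
\emph{Few sums.} Let $S=A+A$. If $C\subseteq S$ lies in one class modulo $p$, then the sums in $C+A$ are distinct, so $|C|\le|A+A+A|/n\le K^3$. Hence Lemma \ref{l:triples} applies to $Q=(A\times A)\cup(S\times S)$ with $\Lambda\le1+K^6$ and $t\le2Kn$.

Every solution of $a_1a_2=a_3a_4$ in $A$ and every $(v,w)\in A\times A$ give the collinear triple
$$(v,w),\quad(v+a_1,w+a_3),\quad(v+a_4,w+a_2).$$
Its first two points are incongruent. Thus $n^2\E^\times(A)\lesssim_Kn^4$. The bound for $|AA|$ follows by the Cauchy--Schwarz inequality.

\medskip\noindent\emph{The bound for $\T_3$.}
Put $U=A/(AA)$ and $V=AA$, so that $A^{-1}\subseteq U$, $|U|\le M^3n$ and $|V|\le Mn$. Multiplying by $A$ and arguing as above, we see that $U$ and $V$ have at most $M^4$ and $M^3$ elements in any class modulo $p$.

As in \cite{MRSS}, for $a,h_1,h_2,h_3\in A$ write
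$$h_1-h_2-h_3=(b-v)(c-w)-vw,\qquad b=\frac1a,\quad v=\frac{h_3}{ah_1},\quad c=ah_1,\quad w=ah_2 .$$
The quadruple $(b,c,v,w)$ determines $(a,h_1,h_2,h_3)$. Since $\T_3(A)=\sum r_{A-A-A}^2$, the Cauchy--Schwarz inequality in $(v,w)$ gives $n^2\T_3(A)\le|U||V|\mathcal N$. Here $\mathcal N$ counts the solutions of
$$(b-v)(c-w)=(b'-v)(c'-w),\qquad b,b'\in A^{-1},\quad v\in U,\quad c,c',w\in V .$$

If $b-v$ is a unit, then $(v,w)$, $(b,c')$, $(b',c)$ is a collinear triple in $U\times V$ whose first two points are incongruent. The case where $b'-v$ is a unit is symmetric. In the remaining case $v$ determines $b$ and $b'$, so there are at most $|U||V|^3$ solutions. By Lemma \ref{l:triples}, $\mathcal N\lesssim_Mn^4$. Therefore $\T_3(A)\lesssim_Mn^4$.

\medskip\noindent\emph{The difference set.}
We combine $\E_3$ and $\T_3$ in the usual way, cf.\ \cite{CDW}. Write $r=r_{A-A}$ and $A_{d,d'}=A\cap(A+d)\cap(A+d')$. Then
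$$\sum_{d,d'}|A_{d,d'}|^2=\E_3(A),\qquad\sum_{d,d'}r(d)r(d')r(d-d')=\T_3(A).$$
Call $d$ \emph{popular} if $r(d)\ge\rho=n^2/(6|A-A|)$. At least $n^3/2$ triples of elements of $A$ have all three differences popular. By the Cauchy--Schwarz inequality, at least $n^6/(4\E_3(A))$ pairs $(d,d')$ have $d$, $d'$ and $d-d'$ popular. Hence $\rho^3n^6\le4\E_3(A)\T_3(A)$, which gives $|A-A|\gtrsim_Mn^{5/3}$.

\medskip\noindent\emph{The energy.}
We recall the eigenvalue argument of \cite{MRSS}. Let $\Delta=n^{11/20}$. By \eqref{level}, the terms of $\E(A)=\sum r^2(d)$ with $r(d)>\Delta$ contribute $O(M^2n^{49/20})$. Let $\E'$ be the sum of the other terms, and put
$$\Sigma=\sum_{d,d'}r(d)r(d')r^2(d-d').$$

The matrix $\mathfrak R=(r(a-a'))_{a,a'\in A}$ is positive semidefinite. Let $\mathfrak N$ be obtained from it by replacing the entries larger than $\Delta$ by zero and multiplying by $\Delta^{-1/2}$. The entries of $\mathfrak N$ are at most $\sqrt{r(a-a')}$. So the Cauchy--Schwarz inequality gives $\operatorname{tr}(\mathfrak N^2\mathfrak R)\le(\E_3(A)\Sigma)^{1/2}$.

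The largest eigenvalue $\lambda$ of $\mathfrak N$ is at least $\Delta^{-1/2}\E'/n$, and it has a nonnegative unit eigenvector $\mathbf v$. Hence
$$\operatorname{tr}(\mathfrak N^2\mathfrak R)\ge\lambda^2\langle\mathfrak R\mathbf v,\mathbf v\rangle\ge\Delta^{1/2}\lambda^3 .$$
Together these give
\begin{equation}\label{spec}
\E'^{\,6}\le n^6\Delta^2\E_3(A)\Sigma .
\end{equation}

The terms of $\Sigma$ with $r(d-d')\le n^{3/5}$ contribute at most $n^{3/5}\T_3(A)\lesssim_Mn^{23/5}$. For dyadic $\tau\ge n^{3/5}/2$ let $P_\tau=\{x:\tau<r(x)\le2\tau\}$. By \eqref{level}, $|P_\tau|\ll M^2n^3\tau^{-3}$. By the Cauchy--Schwarz inequality and Lemma \ref{l:szt}, the terms with $d-d'\in P_\tau$ contribute at most
$$4\tau^2\big(\T_3(A)\,\E(A,P_\tau)\big)^{1/2}\lesssim_M\tau^{-1/4}n^{19/4}.$$
So $\Sigma\lesssim_Mn^{23/5}$. Now \eqref{spec} gives $\E'^{\,6}\lesssim_Mn^{147/10}$, as required.
\end{proof}

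\section{Multiplicative subgroups}\label{s:sub}

A subgroup of $R^\times$ whose order divides $p-1$ is separated. The largest one is Heilbronn's subgroup of $p$-th powers.

\begin{theorem}\label{t:sub}
Let $\G\subset R^\times$ be a subgroup of order $t>1$ dividing $p-1$. Then
$$\T_3(\G)\ll t^4\log t,\qquad\E(\G)\ll t^{49/20}\log^{O(1)}t .$$
For arbitrary sets $B,C\subseteq R$,
$$|\{(b,c)\in B\times C:c-b\in\G\}|\ll t^{1/3}(|B||C|)^{2/3}+|B|+|C| .$$
In particular, any $N$ consecutive residues modulo $p^2$ contain $O((tN)^{1/3})$ elements of $\G$.
\end{theorem}

\begin{proof}
The first two bounds come from the proof of Theorem \ref{t:fpms}, in which now $M=1$ and $U=V=\G$. The third is \eqref{bc}. For the last, let $B$ be the interval and $C=B+B$. Then $|C|\le2N$, and there are at least $N|\G\cap B|$ pairs.
\end{proof}

The first bound removes the factor $t^{6\delta}$ from the estimate of \cite{MRSS} quoted in the introduction. For Heilbronn's subgroup, the second improves the exponent $32/13$ of \cite{SSV}. The third requires no invariance of $B$ or $C$ under $\G$, in contrast with the estimates supplied by Stepanov's method.

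\begin{remark}
Theorem \ref{t:points} contains the estimate $|\G\cap(\G+x)|\ll t^{2/3}$ for units $x$, which for $t=p-1$ is due to Heath-Brown \cite{HB}. Indeed, each of the $t^2$ lines $\gamma_1X-\gamma_2Y=x$, with $\gamma_1,\gamma_2\in\G$, contains $|\G\cap(\G+x)|$ points of $\G\times\G$.
\end{remark}

\begin{remark}
Theorem \ref{t:fpms} remains true for sets of units in $\Z/p^l\Z$, $l\ge2$, whose elements are distinct modulo $p$. Reduction modulo $p^2$ is injective on such a set. It does not enlarge sum, difference or product sets, and it does not decrease energies.
\end{remark}

\end{document}
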